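\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{assB}{Assumption B}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inlaw}{\stackrel{\mathcal L}{\longrightarrow}}

\title{A short proof of the central limit theorem for the empirical
distribution function of scaled increments of It\^o semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorem of Todorov and
Tauchen for the empirical distribution function of high-frequency increments
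of a jump-diffusion, scaled by local bipower variation. Each scaled increment
is replaced by a Brownian increment divided by a conditionally independent
scale. A Taylor expansion then gives the bias, and a binomial bound on each
block, combined with Freedman's inequality, reduces the fluctuations to
Donsker's theorem. The argument also gives an explicit remainder and holds
uniformly on the whole real line.
\end{abstract}

\noindent\emph{MSC subject classifications.} Primary 60F17, 62M05; secondary
60G44, 62G30.

\noindent\emph{Key words and phrases.} It\^o semimartingale, empirical
process, high-frequency data, stochastic volatility, Kolmogorov--Smirnov test.

\section{Introduction}\label{sec:intro}

Consider a process observed at the times $0,1/n,\dots,1$ and governed by the
jump-diffusion equation
\begin{equation}\label{eq:X}
dX_t=a_t\,dt+\sigma_t\,dW_t+dY_t,
\end{equation}
with $W$ a Brownian motion and $Y$ a pure-jump process. Over a typical
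sampling interval the Brownian term outweighs the other two, so an increment
of $X$, divided by the current volatility, is nearly Gaussian. Todorov and
Tauchen \cite{TT} turned this local Gaussianity into a test. They cut the
sample into blocks of $k_n$ increments, estimate the volatility on each block
by the bipower variation of \cite{BNS}, and form the empirical c.d.f.\
$\widehat F_n$ of the first $m_n$ scaled increments of every block. Their main
result, Theorem~3 of \cite{TT}, is a functional central limit theorem (CLT)
for $\widehat F_n$ with an explicit bias of order $1/k_n$. Kong \cite{Kong}
later used an empirical process of the same kind to test for jumps of infinite
variation.

The theorem is delicate because both the estimation error of the volatility
and its movement within a block can exceed the precision claimed for
$\widehat F_n$. These errors enter through indicator functions, and they make
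the increments of a block dependent. The proof in \cite{TT} splits the effect
of the moving volatility into four remainders and the distribution function
into five sums. It estimates covariances of indicators pair by pair, and it
ends with a martingale CLT and a tightness criterion.

Our purpose is to prove the theorem without these steps. First, we show that
each scaled increment equals $U_i/\sqrt{S_i}$ up to an error of order about
$n^{-1/2}$. Here $U_i$ is a normalized Brownian increment, and $S_i$ is
conditionally independent of $U_i$ and lies within about $k_n^{-1/2}$ of one.
The bias then follows from the mean and variance of $S_i$. Second, the events
$\{U_i\le\tau\sqrt{S_i}\}$ and $\{U_i\le\tau\}$ can differ only if $U_i$ falls
in a short \emph{deterministic} interval. The total discrepancy on a block is
therefore dominated by a binomial variable, whatever the dependence inside the
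block. This bound discards all cancellation within the block, but the loss is
only of order about $n^{-1/2}$, which is small compared with $1/k_n$. One
exponential inequality across blocks then makes the estimate uniform in~$\tau$.

Several ingredients are borrowed. Freezing the coefficients of $\sigma$,
deleting the $i$th increment from the resulting linear term, and reading off
the bias from a Taylor expansion all appear in \cite{TT}. Cancellation of odd
against even Brownian functionals is familiar from \cite{BGJPS}, and
approximation of spot volatility estimators by functions of Brownian
increments is developed in \cite{JLL}. Monotonicity combined with martingale
exponential bounds is a standard tool for residual empirical processes; see
Koul and Ossiander \cite{KO}. No result of these papers is used below. The
simplification comes from treating a whole block as one martingale step with a
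binomial envelope. The behavior of $\widehat F_n$ under pure-jump and noisy
alternatives, also studied in \cite{TT}, is not considered here.

Section~\ref{sec:setup} states the assumption and Section~\ref{sec:stat}
defines the statistic. Section~\ref{sec:clt} contains the limit theorems, and
Section~\ref{sec:test} a consequence for testing. All proofs are in
Section~\ref{sec:proofs}.

\section{Setup}\label{sec:setup}

We work on a filtered space $(\Omega,\F,(\F_t),\Prob)$ satisfying the usual
conditions, with a two-dimensional $(\F_t)$-Brownian motion $\bW=(W,W')$. The
time interval is $[0,1]$.

\begin{assB}
The process $X$ satisfies \eqref{eq:X}, and all processes named below are
adapted and c\`adl\`ag.
\begin{enumerate}
\item[B1.] The drift is $a_t$, and neither $\sigma_t$ nor $\sigma_{t-}$
vanishes on $[0,1]$.
\item[B2.] $d\sigma_t=\tilde a_t\,dt+\tilde\sigma_t\cdot d\bW_t+dY'_t$, where
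$\tilde\sigma$ takes values in $\R^2$.
\item[B3.] $d\tilde\sigma_t=\bar a_t\,dt+\bar\sigma_t\,d\overline W_t+dY''_t$,
where $\overline W$ is an $(\F_t)$-Brownian motion of any finite dimension.
\item[B4.] $Y$, $Y'$ and $Y''$ are piecewise constant, with finitely many
jumps on $[0,1]$.
\end{enumerate}
\end{assB}

Assumption~B of \cite{TT} implies this one. There the jump parts are integrals
against a Poisson measure, with integrands supported locally on a set of
finite intensity, which gives B4. We will not need the Poisson structure.

\section{Empirical CDF of the ``devolatilized'' increments}\label{sec:stat}

Write $\Delta_i^nX=X_{i/n}-X_{(i-1)/n}$. Take integers $1\le m_n<k_n$, and put
$J_n=\lfloor n/k_n\rfloor$ and $N_n=J_nm_n$. For $j=1,\dots,J_n$, block $j$
consists of the indices $(j-1)k_n+1,\dots,jk_n$, and $I_j$ is the set of its
first $m_n$ indices. For $i\in I_j$ let
\[
P_j=\{(j-1)k_n+2,\dots,jk_n\},\qquad P_j(i)=P_j\setminus\{i,i+1\}.
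\]
The local bipower variation, and its version without the $i$th increment, are
\[
\widehat V_j^n=\frac\pi2\frac{n}{k_n-1}\sum_{l\in P_j}
|\Delta_{l-1}^nX\,\Delta_l^nX|,\qquad
\widehat V_j^n(i)=\frac\pi2\frac{n}{k_n-3}\sum_{l\in P_j(i)}
|\Delta_{l-1}^nX\,\Delta_l^nX|.
\]
Fix $\alpha>0$ and $\varpi\in(0,1/2)$. An index $i\in I_j$ is \emph{retained}
if $|\Delta_i^nX|\le\alpha(\widehat V_j^n)^{1/2}n^{-\varpi}$. With
$\widehat N_n$ the number of retained indices, the statistic of \cite{TT} is
\begin{equation}\label{eq:Fhat}
\widehat F_n(\tau)=\frac1{\widehat N_n}\sum_{j=1}^{J_n}\sum_{i\in I_j}
1\{T_i\le\tau,\ i\text{ retained}\},\qquad
T_i=\frac{\sqrt n\,\Delta_i^nX}{\sqrt{\widehat V_j^n(i)}},
\end{equation}
where a ratio with zero denominator is set to zero.

We compare $\widehat F_n$ with the empirical c.d.f.\ of the Brownian
increments. Let $s_j=(j-1)k_n/n$, and for $l$ in block $j$ put
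$U_l=\operatorname{sign}(\sigma_{s_j})\sqrt n\,\Delta_l^nW$. The $U_l$ are
i.i.d.\ standard normal, and those of block $j$ are independent of $\F_{s_j}$.
Define
\begin{equation}\label{eq:G}
G_n(\tau)=\frac1{N_n}\sum_{j=1}^{J_n}\sum_{i\in I_j}1\{U_i\le\tau\}.
\end{equation}

\section{CLT of $\widehat F_n(\tau)$ under local Gaussianity}\label{sec:clt}

Let $\Phi$ be the standard normal c.d.f., and set
\[
\theta=\Big(\frac\pi2\Big)^2+\pi-3,\qquad
b(\tau)=\theta\,\frac{\tau^2\Phi''(\tau)-\tau\Phi'(\tau)}8,\qquad
b_n(\tau)=\frac{b(\tau)}{k_n}+\frac{\tau\Phi'(\tau)}{2k_nm_n}.
\]

\begin{theorem}\label{thm:exp}
Suppose Assumption B holds, $k_n\asymp n^q$ for some $q\in(0,1/2)$, and
$1\le m_n<k_n$. Then $\widehat N_n/N_n\to1$ in probability and, for every
$\iota>0$,
\begin{equation}\label{eq:exp}
\sup_{\tau\in\R}\big|\widehat F_n(\tau)-G_n(\tau)-b_n(\tau)\big|
=O_p\Big(k_n^{-3/2}+n^{\iota}\big(n^{-1/2}+N_n^{-1/2}k_n^{-1/4}\big)\Big).
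\end{equation}
\end{theorem}

The next statement is Theorem~3 of \cite{TT}, with uniformity on compact sets
improved to uniformity on $\R$. Convergence in law is in the Skorokhod space
on $[-\infty,\infty]$. The limits are continuous, so it also holds for the
supremum norm.

\begin{theorem}\label{thm:clt}
Suppose Assumption B holds and
\begin{equation}\label{eq:rates}
k_n\asymp n^q\ \text{ for some }q\in(0,1/2),\qquad \frac{m_n}{k_n}\to0,\qquad
\frac{nm_n}{k_n^3}\to\lambda\in[0,\infty),
\end{equation}
with $m_n\to\infty$ if $\lambda>0$. Then there are processes $\widehat Z_1^n$
and $\widehat Z_2^n$ such that, uniformly in $\tau\in\R$,
\begin{equation}\label{eq:clt1}
\widehat F_n(\tau)-\Phi(\tau)=\widehat Z_1^n(\tau)+\widehat Z_2^n(\tau)
+\frac{b(\tau)}{k_n}+o_p\Big(\frac1{k_n}\Big),
\end{equation}
and
\begin{equation}\label{eq:clt2}
\big(\sqrt{J_nm_n}\,\widehat Z_1^n,\ \sqrt{J_nk_n}\,\widehat Z_2^n\big)
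\inlaw(Z_1,Z_2).
\end{equation}
Here $Z_1$ and $Z_2$ are independent centered Gaussian processes with
\begin{align*}
\operatorname{Cov}(Z_1(\tau_1),Z_1(\tau_2))
&=\Phi(\tau_1\wedge\tau_2)-\Phi(\tau_1)\Phi(\tau_2),\\
\operatorname{Cov}(Z_2(\tau_1),Z_2(\tau_2))
&=\theta\,\frac{\tau_1\Phi'(\tau_1)}2\,\frac{\tau_2\Phi'(\tau_2)}2.
\end{align*}
One can take $\widehat Z_1^n=G_n-\Phi$ if $\lambda>0$, and
$\widehat Z_1^n=G_n-\Phi+o_p(N_n^{-1/2})$ if $\lambda=0$.
\end{theorem}

\begin{remark}
The condition $m_n\to\infty$ is written in Theorems 1 and 2 of \cite{TT} but
not in Theorem~3. For $\lambda>0$ it follows from \eqref{eq:rates} unless
$q=1/3$, and in that case the conclusion needs a correction. Indeed, if
$m_n=m$ is constant, Theorem~\ref{thm:exp} shows that
$\sqrt{N_n}(\widehat F_n-\Phi)$ converges to
$Z_1+\sqrt\lambda\,(b+\tau\Phi'/(2m))$, whereas
\eqref{eq:clt1}--\eqref{eq:clt2} would give $Z_1+\sqrt\lambda\,b$. The extra
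term arises because, for the first index of a block, $\widehat V_j^n(i)$ has
$k_n-2$ summands but is divided by $k_n-3$.
\end{remark}

\begin{remark}\label{rem:Z1}
The statement in \cite{TT} does not specify $\widehat Z_1^n$, and the proof
there works with $G_n-\Phi$. By Theorem~\ref{thm:exp}, this choice is valid
whenever $m_n\to\infty$ and $k_n^{5/2}/(nm_n)=O(n^{-c})$ for some $c>0$, in
particular for every $q<2/5$. It is not valid in the whole range
\eqref{eq:rates}, even for $X=W$, as we show in Section~\ref{sec:example}.
Thus the $o_p(N_n^{-1/2})$ term allowed for $\lambda=0$ cannot in general be
removed. It has no effect on the limit law.
\end{remark}

\section{Test for local Gaussianity}\label{sec:test}

Under \eqref{eq:rates} we have $N_n=O(k_n^2)$, so the bound in \eqref{eq:exp}
is $o_p(N_n^{-1/2})$ for small $\iota$. Donsker's theorem then gives
\[
\sqrt{\widehat N_n}\,\sup_{\tau\in\R}
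\big|\widehat F_n(\tau)-\Phi(\tau)-b_n(\tau)\big|
\inlaw\sup_{\tau\in\R}|Z_1(\tau)|.
\]
The limit is the Kolmogorov distribution. After subtraction of $b_n$, the test
of \cite{TT} can therefore be run on the whole line with the classical
critical values.

\section{Proofs}\label{sec:proofs}

We drop the subscript $n$ from $k,m,J,N$, take $n$ large, and write
$t_l=(l-1)/n$ and $\E_j=\E(\cdot\,|\,\F_{s_j})$. Constants $K$, and those
implied by $O(\cdot)$, are nonrandom. They may depend on the order of a moment
and on the localization level below, but not on $n$, on indices, or on the
argument of a c.d.f. Since $q<1/2$,
\begin{equation}\label{eq:small}
k/n\le Kn^{-1/2},\qquad \sqrt{k/n}\le Kk^{-1/2}.
\end{equation}
Fix $0<\iota<\min(q/4,\,1/2-q,\,1/2-\varpi)$ and put
\[
\eps=n^{\iota-1/2},\qquad \delta=n^\iota k^{-1/2},\qquad\text{so that}\quad
\eps\le\delta\le1/2.
\]

Besides standard moment inequalities and the Lindeberg CLT, we use two
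results. Donsker's theorem \cite[Theorem 19.3]{vdV} gives
$\sqrt N(G_n-\Phi)\inlaw Z_1$. Freedman's inequality \cite[Theorem 1.6]{Fr}
states that if martingale differences $d_j$ satisfy $|d_j|\le c$, and their
conditional variances sum to at most $v$, then
$\Prob(|\sum_jd_j|\ge z)\le2\exp(-z^2/(2v+2cz))$. In particular,
\begin{equation}\label{eq:freedman}
\Prob\Big(\Big|\sum_jd_j\Big|\ge u(\sqrt v+c)\Big)\le2e^{-u/4},\qquad u\ge1.
\end{equation}

\subsection{Localization}

Let $\zeta$ be the first time at which one of
$a,\sigma,1/\sigma,\tilde a,\tilde\sigma,\bar a,\bar\sigma$ exceeds $M$ in
norm. These processes are c\`adl\`ag, so $\Prob(\zeta\le1)\to0$ as
$M\to\infty$. It is thus enough to fix $M$ and prove Theorem~\ref{thm:exp} on
$\{\zeta>1\}$.

Let $\rho_j$ be the minimum of $\zeta$ and the first jump time of
$(Y,Y',Y'')$ after $s_j$. Call block $j$ \emph{regular} if $\rho_j>s_{j+1}$.
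On $\{\zeta>1\}$ at most $\kappa$ blocks are irregular, where $\kappa<\infty$
is the number of jumps of $(Y,Y',Y'')$ on $[0,1]$.

For a variable $\xi$ attached to block $j$, write $\xi=O_L(r)$ if
$\|\xi1\{\rho_j>s_{j+1}\}\|_p\le K_pr$ for every $p\ge1$. Such bounds can be
added and multiplied, by the inequalities of Minkowski and H\"older. For
$s_j\le u\le v\le s_{j+1}$ we have
\begin{equation}\label{eq:ito}
\begin{aligned}
\sigma_v-\sigma_u&=O_L(\sqrt{v-u}),\\
X_v-X_u&=\sigma_u(W_v-W_u)+O_L(v-u),\\
\sigma_v-\sigma_u&=\tilde\sigma_{s_j}\cdot(\bW_v-\bW_u)+O_L(k/n).
\end{aligned}
\end{equation}
To see this, multiply every integrand by $1\{w<\rho_j\}$, which changes
nothing before $\rho_j$, and use the Burkholder--Davis--Gundy inequality in
the form $\|\int_u^vh_w\,dW_w\|_p\le K\sqrt{v-u}\,\sup_w\|h_w\|_p$, $p\ge2$.
With bounded integrands it gives
\[
\big\|(|\sigma_v-\sigma_u|+|\tilde\sigma_v-\tilde\sigma_u|)
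1\{v<\rho_j\}\big\|_p\le K\sqrt{v-u}.
\]
A second application, to the integrands $\sigma_w-\sigma_u$ and
$\tilde\sigma_w-\tilde\sigma_{s_j}$, gives the last two lines of
\eqref{eq:ito}. The drift terms are $O(v-u)$.

\subsection{Proof of Theorem \ref{thm:exp}}

Let $\gamma_j=(\tilde\sigma_{s_j}/\sigma_{s_j})1\{\zeta>s_j\}$, a bounded
$\F_{s_j}$-measurable vector. For $i\in I_j$ define $Q_i=B_i+C_i$, where
\begin{align*}
B_i&=\frac{\pi}{2(k-3)}\sum_{l\in P_j(i)}|U_{l-1}U_l|,\\
C_i&=\frac{\pi}{k-3}\sum_{l\in P_j(i)}|U_{l-1}U_l|\;
\gamma_j\cdot\big(\bW_{t_l}-\bW_{t_i}-1\{l>i\}\Delta_i^n\bW\big).
\end{align*}
Let $S_i$ be the point of $[1-\delta,1+\delta]$ nearest to $Q_i$. The
increment $\Delta_i^n\bW$ cancels from $C_i$ and does not occur in $B_i$, so
$S_i$ is independent of $U_i$ given $\F_{s_j}$. We pass from $\widehat F_n$ to
$G_n$ through
\[
F_n^*(x)=\frac1N\sum_{j=1}^J\sum_{i\in I_j}1\{U_i\le x\sqrt{S_i}\}.
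\]

\subsubsection{The bias of $F_n^*(x)$}

\begin{lemma}\label{lem:bias}
We have $\Prob(S_i\ne Q_i)\le K/n^2$ and, uniformly in $x\in\R$,
\[
\frac1m\sum_{i\in I_j}\E_j\,1\{U_i\le x\sqrt{S_i}\}
=\Phi(x)+b_n(x)+O(k^{-3/2}+n^{-1/2}).
\]
\end{lemma}

\begin{proof}
The variables $\eta_l=\frac\pi2|U_{l-1}U_l|-1$ are centered and $1$-dependent,
with variance $\pi^2/4-1$ and lag-one covariance $\pi/2-1$. The variance plus
twice the covariance equals $\theta$. The set $P_j(i)$ consists of at most two
runs of consecutive integers and has $k-3+e_i$ elements, where $e_i=1$ for the
first index of the block and $e_i=0$ otherwise. Hence, for $p\ge2$,
\[
\E_j(B_i-1)=\frac{e_i}{k-3},\qquad
\E_j(B_i-1)^2=\frac\theta k+O(k^{-2}),\qquad
\E_j|B_i-1|^p\le Kk^{-p/2}.
\]
The last bound is the Marcinkiewicz--Zygmund inequality, applied separately to
even and odd $l$. By Minkowski and H\"older, $\E_j|C_i|^p\le K(k/n)^{p/2}$.

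Given $\F_{s_j}$, changing the sign of all increments of $\bW$ in the block
preserves their law, fixes $B_i$ and turns $C_i$ into $-C_i$. Therefore
$\E_jC_i=\E_j(B_iC_i)=0$. With \eqref{eq:small}, this gives
\begin{equation}\label{eq:mom}
\begin{gathered}
\E_j(Q_i-1)=\frac{e_i}k+O(k^{-2}),\qquad
\E_j(Q_i-1)^2=\frac\theta k+O(k^{-2}+n^{-1/2}),\\
\E_j|Q_i-1|^p\le Kk^{-p/2}.
\end{gathered}
\end{equation}
Markov's inequality with $p\ge2/\iota$ yields
$\E_j1\{S_i\ne Q_i\}\le K/n^2$. Since $|S_i-1|\le|Q_i-1|$, the Cauchy--Schwarz
inequality shows that \eqref{eq:mom} also holds for $S_i$, with an additional
error $O(1/n)$ in the two equalities.

By conditional independence, $\E_j1\{U_i\le x\sqrt{S_i}\}=\E_jg(S_i)$, where
$g(v)=\Phi(x\sqrt v)$. For $r\ge1$, the function $v^rg^{(r)}(v)$ is a
polynomial in $x\sqrt v$ times $\Phi'(x\sqrt v)$. So $g'$, $g''$ and $g'''$
are bounded on $[1/2,3/2]$, uniformly in $x$. Taylor's formula at $v=1$ gives
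\[
\E_jg(S_i)=\Phi(x)+\frac{x\Phi'(x)}2\,\frac{e_i}k
+\frac{x^2\Phi''(x)-x\Phi'(x)}8\,\frac\theta k+O(k^{-3/2}+n^{-1/2}).
\]
Averaging over $i\in I_j$ finishes the proof.
\end{proof}

\subsubsection{The difference $\widehat F_n(\tau)-F_n^*(\tau)$}

\begin{lemma}\label{lem:sandwich}
On $\{\zeta>1\}$, outside an event of probability tending to zero, we have
$N-\kappa m\le\widehat N_n\le N$ and, for all $\tau\in\R$,
\[
F_n^*(\tau-\eps)-2\kappa/J\le\widehat F_n(\tau)\le F_n^*(\tau+\eps)+2\kappa/J.
\]
\end{lemma}

\begin{proof}
On a regular block $\sigma$ is continuous and keeps its sign, and $\sigma$ and
$1/\sigma$ are bounded. The first two lines of \eqref{eq:ito} give
\[
\sqrt n\,\Delta_l^nX=|\sigma_{t_l}|U_l+O_L(n^{-1/2}),\qquad
n|\Delta_{l-1}^nX\,\Delta_l^nX|=\sigma_{t_l}^2|U_{l-1}U_l|+O_L(n^{-1/2}).
\]
The first and third lines give
\[
\frac{\sigma_{t_l}^2}{\sigma_{t_i}^2}
=1+2\,\frac{\sigma_{t_l}-\sigma_{t_i}}{\sigma_{s_j}}+O_L(k/n)
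=1+2\gamma_j\cdot(\bW_{t_l}-\bW_{t_i})+O_L(k/n).
\]
Both $k/n$ and $\Delta_i^n\bW$ are $O_L(n^{-1/2})$. Summing over $l\in P_j(i)$,
we obtain
\[
\frac{\sqrt n\,\Delta_i^nX}{|\sigma_{t_i}|}=U_i+O_L(n^{-1/2}),\qquad
\frac{\widehat V_j^n(i)}{\sigma_{t_i}^2}=Q_i+O_L(n^{-1/2}).
\]

Now apply Markov's inequality with a large exponent, Lemma~\ref{lem:bias}, and
a union bound over at most $n$ indices. With probability tending to one, for
every $i\in I_j$ in every regular block, both errors in the last display are
at most $n^{\iota/3-1/2}$, $|U_i|\le n^{\iota/3}$, and $Q_i=S_i$. Then
\[
|T_i-U_i/\sqrt{S_i}|\le Kn^{2\iota/3-1/2}\le\eps,\qquad |T_i|\le n^\iota.
\]
Every such $i$ is retained, because $\widehat V_j^n(i)\le2\widehat V_j^n$ and
$\iota<1/2-\varpi$. At most $\kappa m$ of the $N$ indices lie in irregular
blocks, which proves the bound on $\widehat N_n$. Replacing $\widehat N_n$ by
$N$ in \eqref{eq:Fhat} costs at most $\kappa m/N=\kappa/J$, and the summands
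from irregular blocks cost at most another $\kappa/J$.
\end{proof}

\subsubsection{The difference $F_n^*(x)-G_n(y)$}

Fix $x,y\in\R$ with $|x-y|\le2\eps$, and write
\[
F_n^*(x)-G_n(y)=\frac1N\sum_{j=1}^JD_j,\qquad
D_j=\sum_{i\in I_j}\big(1\{U_i\le x\sqrt{S_i}\}-1\{U_i\le y\}\big).
\]
Both thresholds $x\sqrt{S_i}$ and $y$ lie in the deterministic interval
$A=\{u:|u-x|\le|x|\delta+2\eps\}$. Consequently
\begin{equation}\label{eq:binomial}
|D_j|\le\sum_{i\in I_j}1\{U_i\in A\},\qquad
\Prob(U_i\in A)\le2|x|\delta\,\Phi'(x/2)+4\eps\le K\delta.
\end{equation}
The sum in \eqref{eq:binomial} is binomial and independent of $\F_{s_j}$, so
$\E_jD_j^2\le K(m\delta+m^2\delta^2)$.

The variables $D_j-\E_jD_j$ are martingale differences for the filtration
$(\F_{s_{j+1}})_j$, bounded by $2m$. Apply \eqref{eq:freedman} with
$u=n^\iota$. Except with probability $2\exp(-n^\iota/4)$,
\[
\frac1N\Big|\sum_{j=1}^J(D_j-\E_jD_j)\Big|
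\le Kn^\iota\Big(\sqrt{\frac\delta N}+\frac\delta{\sqrt J}+\frac1J\Big)
\le Kn^{2\iota}\big(N^{-1/2}k^{-1/4}+n^{-1/2}\big).
\]
By Lemma~\ref{lem:bias} and $|\Phi(x)-\Phi(y)|\le2\eps$, we also have
$N^{-1}\sum_j\E_jD_j=b_n(x)+O(k^{-3/2}+\eps)$. Hence, with the same
exceptional probability,
\begin{equation}\label{eq:grid}
|F_n^*(x)-G_n(y)-b_n(x)|\le Kr_n,\qquad
r_n=k^{-3/2}+n^{2\iota}\big(N^{-1/2}k^{-1/4}+n^{-1/2}\big).
\end{equation}

There are $O(n^{3/2})$ pairs $x,y\in\eps\mathbb Z\cap[-2n,2n]$ with
$|x-y|\le2\eps$. With probability tending to one, \eqref{eq:grid} holds for
all of them, and also $\max_i|U_i|\le n/2$. We work on this event and on the
event of Lemma~\ref{lem:sandwich}.

If $|\tau|\le n$, take $y\in\eps\mathbb Z$ with $y\le\tau<y+\eps$.
Lemma~\ref{lem:sandwich} and monotonicity give
\[
F_n^*(y-\eps)-G_n(y+\eps)-\frac{2\kappa}J
\le\widehat F_n(\tau)-G_n(\tau)
\le F_n^*(y+2\eps)-G_n(y)+\frac{2\kappa}J.
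\]
The functions $b_n$ are Lipschitz uniformly in $n$, and $\eps+1/J\le Kr_n$. By
\eqref{eq:grid}, both sides are therefore within $K(1+\kappa)r_n$ of
$b_n(\tau)$.

If $|\tau|>n$, then $F_n^*(\tau\pm\eps)=G_n(\tau)\in\{0,1\}$ and
$|b_n(\tau)|\le K/n$, so Lemma~\ref{lem:sandwich} gives the same bound. Since
$\iota$ can be taken arbitrarily small, \eqref{eq:exp} follows. Finally,
$\widehat N_n/N\to1$ in probability by Lemma~\ref{lem:sandwich}. \qed

\subsection{Proof of Theorem \ref{thm:clt}}

Let $R_n=\widehat F_n-G_n-b/k$. By Theorem~\ref{thm:exp} and the choice of
$\iota$,
\[
\sup_\tau|R_n(\tau)|=O\Big(\frac1{km}\Big)+o_p\Big(\frac1k\Big)
+o_p\Big(\frac1{\sqrt N}\Big).
\]
Condition \eqref{eq:rates} gives $N/k^2\to\lambda$. So $R_n$ is uniformly
$o_p(1/k)$ if $\lambda>0$, and uniformly $o_p(N^{-1/2})$ if $\lambda=0$. With
$\eta_l$ as in the proof of Lemma~\ref{lem:bias}, define
\[
\widehat Z_1^n=G_n-\Phi+R_n1\{\lambda=0\},\qquad
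\widehat Z_2^n(\tau)=\frac{\tau\Phi'(\tau)}2\,\bar\eta_n,\qquad
\bar\eta_n=\frac1{J(k-1)}\sum_{j=1}^J\sum_{l\in P_j}\eta_l.
\]
Since $\bar\eta_n=O_p(n^{-1/2})=o_p(1/k)$, the expansion \eqref{eq:clt1} holds.

For \eqref{eq:clt2}, remove from $\sqrt{Jk}\,\bar\eta_n$ the $m$ terms of each
block with $l-1\in I_j$. The removed part is centered and has variance
$O(m/k)\to0$. What remains involves no $U_i$ with $i\in\bigcup_jI_j$, so it is
independent of $G_n$. It equals $J^{-1/2}$ times a sum of $J$ i.i.d.\ centered
variables, with variance tending to $\theta$ and bounded fourth moments. It
therefore converges in law to $N(0,\theta)$. Donsker's theorem for $G_n$ and
this independence give \eqref{eq:clt2}. \qed

\subsection{Proof of the claim in Remark \ref{rem:Z1}}\label{sec:example}

This subsection is not needed for the theorems. Take $X=W$,
$q\in(2/5,1/2)$ and $m=\lfloor\log n\rfloor$, so that \eqref{eq:rates} holds
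with $\lambda=0$. Then $T_i=U_i/\sqrt{Q_i}$, and $\widehat F_n=F_n^*$ with
probability tending to one. For $x=y=1$ the $D_j$ are i.i.d.\ and bounded by
$m$. Denote the summands of $D_j$ by $\chi_i$. We have
\[
\E\chi_i^2=\E|\Phi(\sqrt{S_i})-\Phi(1)|\ge\E|S_i-1|/K\ge k^{-1/2}/K,
\]
where the last step is H\"older's inequality with $\E(S_i-1)^2\sim\theta/k$
and $\E(S_i-1)^4\le K/k^2$. Since $|\chi_i|\le1\{U_i\in A\}$, we also have
$\E|\chi_i|\le K\delta$ and $\E|\chi_i\chi_l|\le K\delta^2$ for $i\ne l$. As
$m\delta^2=o(k^{-1/2})$, it follows that
$\sum_j\operatorname{Var}D_j\ge Nk^{-1/2}/K$, which is much larger than $m^2$.

By the Lindeberg CLT, $\widehat F_n(1)-G_n(1)$ is asymptotically normal after
centering, on a scale of at least $N^{-1/2}k^{-1/4}/K$. This scale is much
larger than $1/k$, because $k^{5/2}/(nm)\to\infty$. On the other hand,
\eqref{eq:clt2} forces $\widehat Z_2^n=o_p(1/k)$. Hence \eqref{eq:clt1} fails
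with $\widehat Z_1^n=G_n-\Phi$. \qed

\end{document}
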